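\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Chan}{\mathbf{Chan}}
\newcommand{\Optic}{\mathbf{Optic}}
\newcommand{\Tamb}{\mathbf{Tamb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\eff}{eff}
\newcommand{\rep}[2]{\langle #1 \mid #2 \rangle}
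\newcommand{\hole}[2]{[\![#1,#2]\!]}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\hto}{\nrightarrow}
\newcommand{\vtimes}{\mathbin{\bar\otimes}}

\title{Quantum Supermaps in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A categorical supermap is a transformation of quantum channels that commutes with every optic applied to the side wires. In finite dimensions these are known to be the usual supermaps and process matrices, by arguments that rest on channel--state duality. We classify them on separable Hilbert spaces, where there is no such duality. The definition mentions neither linearity nor limits, yet a supermap is determined by its value on swap channels, and we find exactly which values occur. With one slot, supermaps are precisely coend optics. With $n$ slots, every supermap is a superposition of finitely many causally ordered optics, of total weight at most $2^n n!$, and extends to all no-signalling channels. The one-slot statement is false for general von Neumann algebras.
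\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simplest way to turn a quantum channel $\varphi : A \to A'$ into a channel $B \to B'$ is to build a circuit around it. One chooses two channels $l$ and $r$ and forms
\[
B \xrightarrow{\;l\;} M \otimes A \xrightarrow{\;M \otimes \varphi\;} M \otimes A' \xrightarrow{\;r\;} B'.
\]
The pair $(l,r)$, taken up to sliding channels along $M$, is an \emph{optic} in the sense of Riley~\cite{Ril18}. In finite dimensions, every linear transformation of channels that can be applied to part of a larger channel has this form~\cite{CDP08}. With two or more inputs there are also transformations that put their inputs in no definite order, such as the quantum switch~\cite{CDPV13} and the general process matrices of~\cite{OCB12}. All of these are called \emph{supermaps}.

The usual theory replaces each channel by its Choi matrix, and so is tied to finite dimensions. Chiribella, Toigo and Umanit\`a~\cite{CTU13} treat one slot in infinite dimensions by requiring supermaps to be linear, completely positive and normal. Giacomini, Castro-Ruiz and Brukner~\cite{GCB16} treat continuous variables using Wigner functions. Wilson, Chiribella and Kissinger~\cite{WCK22} proposed a definition that needs no analysis at all: a supermap is a family of \emph{functions} on channels with side wires, which commutes with whatever is done on those wires. Hefford and Wilson~\cite{HW24} identified such families with morphisms of Tambara modules, the objects behind the profunctor encoding of optics. We recall the definition in Section~\ref{sec:supermaps}.

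This definition makes sense in any symmetric monoidal category, and the problem is to find out what it defines. For finite-dimensional quantum theory it gives the usual supermaps~\cite{WCK22}, and concrete descriptions have recently been obtained for all theories with a suitable channel--state duality~\cite{WHH26a,WHH26b}. Unitaries of arbitrary dimension were treated in~\cite{WC22}, under a stronger locality axiom. For channels on infinite-dimensional Hilbert spaces the problem has, to our knowledge, remained open, even for one slot. We solve it for any number of slots.

Our approach follows the proof in~\cite[Section 5]{Ril18} that profunctor optics are optics: evaluate a natural transformation at one universal element, and recognise the result as a circuit with a hole. For us that element is the swap, as it is in~\cite{WCK22}. There are two obstacles. First, the swap is not universal. In dimension $d$ any channel can be recovered from it by teleportation, with probability $1/d^2$, but in infinite dimensions this fails. In Section~\ref{sec:swap} we show that locality forces just enough continuity to make up the difference. Second, to go back from the value on swaps to a supermap we must close feedback loops, and there is no trace to close them with. In Section~\ref{sec:loop} we write the value as a finite sum of optics, each of which closes its loops by ordinary composition.

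\subsection{Contributions}
\begin{itemize}
\item A proof that a supermap on separable Hilbert spaces is determined by its value on swaps, with no assumption of linearity or continuity (Section~\ref{sec:swap}),
\item A bijection between $n$-slot supermaps and channels satisfying $2^n-1$ linear equations, together with a decomposition into optics whose size is bounded independently of dimension, and a convergent formula for the action on all no-signalling channels (Section~\ref{sec:loop}),
\item A proof that one-slot supermaps are exactly optics, and that infinite-dimensional supermaps are limits of finite-dimensional ones (Sections~\ref{sec:one} and~\ref{sec:approx}),
\item Two negative results: channel--state duality cannot be restored by enlarging the category, and on von Neumann algebras there is a one-slot supermap that is not an optic (Sections~\ref{sec:duality} and~\ref{sec:vn}).
\end{itemize}

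\subsection{Channels and Dilations}

Hilbert spaces are complex, separable and nonzero. They are the objects of three symmetric monoidal categories: $\Hilb$ of bounded operators, $\CP$ of bounded completely positive maps between spaces of trace-class operators, and its subcategory $\Chan$ of \emph{channels}, the trace-preserving maps. An operator $L$ gives the map $\Ad_L(\rho) = L\rho L^*$. We suppress associators, unitors and symmetries, use the name of an object for its identity, and drop identities altogether when it is clear which factors a map acts on.

The \emph{effect} of $\alpha \in \CP$ is the positive operator with $\Tr \alpha(\rho) = \Tr(\eff(\alpha)\rho)$. We call $\alpha$ an \emph{operation} if $\eff(\alpha) \le 1$. We write $\alpha \le \beta$ when $\beta - \alpha$ is completely positive. Infinite sums of maps converge pointwise in trace norm. Two standard results will be used.

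\begin{lemma}[Dilation~\cite{Sti55,Kra71}]\label{lem:dilation}
Every channel $\alpha : H \to H'$ is $\Tr_E \Ad_V$ for an isometry $V : H \to E \otimes H'$, and hence a countable sum $\sum_j \Ad_{L_j}$. The dilation $V$ can be chosen \emph{minimal}, meaning that the vectors $(E \otimes \bra{h'})Vh$ span a dense subspace of $E$. If $V$ is minimal, every dilation of $\alpha$ has the form $(c \otimes H')V$ for an isometry $c$. \qed
\end{lemma}

\begin{lemma}[Radon--Nikodym~\cite{Arv69}]\label{lem:rn}
Let $U : H \to F \otimes H'$ and finitely many $V_j : H \to E_j \otimes H'$ be bounded operators with $\Tr_F \Ad_U \le \sum_j \Tr_{E_j}\Ad_{V_j}$. Then $U = \sum_j (c_j \otimes H')V_j$ for some contractions $c_j : E_j \to F$. \qed
\end{lemma}

To obtain this form of the second lemma, put $E = \bigoplus_j E_j$ and let $V$ have components $V_j$. The inequality says that $(E \otimes a)Vh \mapsto (F \otimes a)Uh$ extends to a contraction. Extended by zero, it intertwines all operators $a$ on $H'$, so it is $c \otimes H'$.

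\section{Supermaps}\label{sec:supermaps}

\subsection{Optics and Holes}

\begin{definition}[\cite{PS08,Ril18}]
In a symmetric monoidal category $\C$, an \emph{optic} $(Y,Y') \hto (X,X')$ is an element of
\[
\Optic_\C((Y,Y'),(X,X')) = \int^{M \in \C} \C(Y, M \otimes X) \times \C(M \otimes X', Y').
\]
It is represented by a pair $\rep{l}{r}$ with \emph{residual} $M$, subject to the relation $\rep{(g \otimes X)l}{r} = \rep{l}{r(g \otimes X')}$.
\end{definition}

Think of a morphism $f : X \otimes A \to X' \otimes A'$ as a morphism $A \to A'$ with \emph{side wires} $X$ and $X'$. An optic $p = \rep{l}{r}$ acts on the side wires by $p \cdot f = (r \otimes A')(M \otimes f)(l \otimes A)$:
\begin{center}
\begin{tikzpicture}
\draw (0,0.3) rectangle (0.6,1.5); \node at (0.3,0.9) {$l$};
\draw (2,-0.7) rectangle (2.8,0.8); \node at (2.4,0.05) {$f$};
\draw (4.2,0.3) rectangle (4.8,1.5); \node at (4.5,0.9) {$r$};
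\draw (-1,0.9) node[left] {$Y$} -- (0,0.9);
\draw (0.6,1.3) -- node[above] {$M$} (4.2,1.3);
\draw (0.6,0.5) -- node[below] {$X$} (2,0.5);
\draw (2.8,0.5) -- node[below] {$X'$} (4.2,0.5);
\draw (4.8,0.9) -- (5.8,0.9) node[right] {$Y'$};
\draw (-1,-0.4) node[left] {$A$} -- (2,-0.4);
\draw (2.8,-0.4) -- (5.8,-0.4) node[right] {$A'$};
\end{tikzpicture}
\end{center}
This action makes the \emph{hole} $\hole{A}{A'}(X,X') = \Chan(X \otimes A, X' \otimes A')$ a presheaf on $\Optic_\Chan$, or equivalently a Tambara module~\cite{PS08}.

\begin{definition}[\cite{WCK22,HW24}]\label{def:supermap}
A \emph{supermap} with slots $(A_1,A_1'),\dots,(A_n,A_n')$, past $B$ and future $B'$ is a family of functions
\[
S : \prod_{k=1}^n \Chan(X_k \otimes A_k, X_k' \otimes A_k') \to \Chan\Big(\bigotimes_k X_k \otimes B, \bigotimes_k X_k' \otimes B'\Big),
\]
one for each choice of side wires, such that
\[
S(\varphi_1,\dots,p \cdot \varphi_k,\dots,\varphi_n) = p \cdot S(\varphi_1,\dots,\varphi_n)
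\]
for every $k$ and every optic $p$ in $\Chan$ acting on the $k$th pair of side wires.
\end{definition}

These are also called locally-applicable transformations. A one-slot supermap is a morphism of Tambara modules $\hole{A}{A'} \to \hole{B}{B'}$. Filling all but one slot of a supermap with fixed channels gives a one-slot supermap, whose past and future include the other side wires.

\begin{example}
~\begin{enumerate}[(1)]
\item An optic $(B,B') \hto (A,A')$ gives a one-slot supermap, by acting on the wires $A$ and $A'$ and leaving the side wires alone.
\item Let $A_k = A_k' = H$ for $k = 1,2$, and $B = B' = \bC^2 \otimes H$. If $V_k$ dilates $\varphi_k$, the \emph{quantum switch} returns the channel with dilation $\ket{0}\bra{0} \otimes V_2V_1 + \ket{1}\bra{1} \otimes V_1V_2$. This is a sum of two circuits, one for each order.
\end{enumerate}
\end{example}

\subsection{Processes}

For $K \subseteq [n] = \{1,\dots,n\}$ put $A_K = \bigotimes_{k \in K} A_k$, and abbreviate $A_{[n]}$ to $A$. We do the same for the primed spaces. The \emph{swap} $s_k : A_k' \otimes A_k \to A_k \otimes A_k'$, regarded as an operator or as a channel, fits in the $k$th slot, with side input $A_k'$ and side output $A_k$. So every supermap has a value on swaps,
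\[
W = S(s_1,\dots,s_n) : A' \otimes B \to A \otimes B'.
\]

Fix a unit vector $\ket{0}$ in each $A_k'$. Let $R_k(\rho) = \Tr(\rho)\ket{0}\bra{0}$ be the channel that resets $A_k'$, and put $R_K = \prod_{k \in K} R_k$. For any channel $W$ of the above type, define
\[
W_K : A_K' \otimes B \to A_K
\]
by feeding $\ket{0}$ into $A_j'$ and discarding $A_j$ for each $j \notin K$, and discarding $B'$.

\begin{definition}
A channel $W : A' \otimes B \to A \otimes B'$ is a \emph{process} if
\begin{equation}\label{eq:process}
W_K \circ \prod_{k \in K}(\id - R_k) = 0 \qquad \text{for every nonempty } K \subseteq [n].
\end{equation}
\end{definition}

In finite dimensions these are the linear conditions on a process matrix from~\cite{OCB12,ABC15}, with $\ket{0}$ in place of the maximally mixed state. The next two sections prove the following.

\begin{theorem}\label{thm:main}
For separable Hilbert spaces and every $n \ge 1$, the assignment $S \mapsto S(s_1,\dots,s_n)$ is a bijection from supermaps to processes.
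\end{theorem}

In particular the notion of process does not depend on the vectors $\ket{0}$.

\section{Evaluation at the Swap}\label{sec:swap}

\subsection{Linearity}

Let $S$ be a one-slot supermap. We first extend it to $\CP$. The devices used for this, classical control and classical flags, are those of the finite-dimensional theory~\cite{WCK22}. What we must add is that the flags may take countably many values.

\begin{lemma}\label{lem:convex}
For channels $\varphi_0,\varphi_1$ and $t \in [0,1]$, we have $S(t\varphi_1 + (1-t)\varphi_0) = tS(\varphi_1) + (1-t)S(\varphi_0)$.
\end{lemma}
\begin{proof}
Let $\varphi$ have an extra qubit in its side input, which it measures before applying $\varphi_b$ on outcome $b$. Preparing that qubit in the state $\rho_t = t\ket{1}\bra{1} + (1-t)\ket{0}\bra{0}$ is an optic. Hence $S(t\varphi_1 + (1-t)\varphi_0) = S(\varphi)(\rho_t \otimes -)$, which is affine in $t$.
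\end{proof}

An \emph{instrument} is a countable family of maps $\alpha_j \in \CP(X \otimes A, X' \otimes A')$ whose sum is a channel. We identify it with the channel $[\alpha_j]_j = \sum_j \ket{j}\bra{j} \otimes \alpha_j$, counting the flag $j$ as part of the side output. Every operation $\alpha$ can be completed to an instrument $[\alpha,\gamma]$, for instance by $\gamma(\rho) = \Tr((1-\eff(\alpha))\rho)\,\omega$ with $\omega$ a fixed state.

\begin{proposition}\label{prop:linear}
$S$ extends to functions $\CP(X \otimes A, X' \otimes A') \to \CP(X \otimes B, X' \otimes B')$ that take operations to operations, and satisfy:
\begin{enumerate}[(1)]
\item $S(t\alpha) = tS(\alpha)$ for $t \ge 0$, and $S(\sum_j \alpha_j) = \sum_j S(\alpha_j)$ for every countable sum that exists in $\CP$;
\item $S(p \cdot \alpha) = p \cdot S(\alpha)$ for every optic $p$ in $\CP$;
\item if $\alpha$ and $\alpha'$ have the same type and $\eff(\alpha) \le \eff(\alpha')$, then $\eff(S\alpha) \le \eff(S\alpha')$.
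\end{enumerate}
\end{proposition}
\begin{proof}
Dephasing a flag, merging some of its values, and attaching a constant flag are all channels on the side output, so $S$ commutes with them. Thus $S$ takes instruments to instruments, respects merging, and satisfies $S[0,\varphi] = [0,S\varphi]$ and $S[\varphi,0] = [S\varphi,0]$ for channels $\varphi$.

For an operation $\alpha$, define $S(\alpha)$ to be the first branch of $S[\alpha,\gamma]$. If $\gamma'$ is another completion, then
\[
\tfrac12[\alpha,\gamma] + \tfrac12[0,\alpha+\gamma'] = \tfrac12[\alpha,\gamma'] + \tfrac12[0,\alpha+\gamma].
\]
Applying Lemma~\ref{lem:convex} and comparing first branches shows that $S(\alpha)$ does not depend on the completion. It agrees with the old value when $\alpha$ is a channel.

Merging all flags but one gives $S[\alpha_j]_j = [S\alpha_j]_j$ for every instrument. If $\sum_j \alpha_j$ is an operation, add one branch to complete it and then merge the others; this gives additivity. Applying Lemma~\ref{lem:convex} to $t[\alpha,\gamma] + (1-t)[0,\alpha+\gamma]$ gives $S(t\alpha) = tS(\alpha)$ for $t \le 1$. We extend $S$ to all of $\CP$ by scaling, and (1) follows.

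For (2), scale so that $\alpha = \alpha_0$ and the components of $p = \rep{l_0}{r_0}$ are operations, and complete them to $[\alpha_0,\alpha_1]$, $[l_0,l_1]$ and $[r_0,r_1]$. Let $q$ be the optic in $\Chan$ that applies $[l_0,l_1]$, keeps its flag in the residual, applies $[r_0,r_1]$, and outputs all three flags. Then $q \cdot [\alpha_0,\alpha_1]$ is the instrument with the eight branches $\rep{l_a}{r_c} \cdot \alpha_b$. Its image under $S$ is $q \cdot [S\alpha_0,S\alpha_1]$. Now compare the branches with $a=b=c=0$.

For (3), scale so that both maps are operations. If their effects are equal they have a common completion $\gamma$, and then $\eff(S\alpha) = 1 - \eff(S\gamma) = \eff(S\alpha')$. In general, add to $\alpha$ a map with effect $\eff(\alpha') - \eff(\alpha)$ and use (1).
\end{proof}

\subsection{Continuity}

Operators of finite rank can be reached from the swap.

\begin{lemma}\label{lem:finite-rank}
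If $L : X \otimes A \to X' \otimes A'$ has finite rank, then $\Ad_L = p \cdot s$ for an optic $p$ in $\CP$.
\end{lemma}
\begin{proof}
Write $L = \sum_{j=1}^m \ket{v_j}\bra{u_j}$ and let $M = \bC^m \otimes X' \otimes X$. Define $l : X \to M \otimes A'$ and $r : M \otimes A \to X'$ by
\[
l = \sum_j \ket{j} \otimes \ket{v_j} \otimes X, \qquad r = \sum_j \bra{j} \otimes X' \otimes \bra{u_j}.
\]
Then $\rep{l}{r} \cdot s = L$ in $\Hilb$, so we may take $p = \rep{\Ad_l}{\Ad_r}$.
\end{proof}

Countable additivity does not take us from here to all channels. For example, when $A$ is infinite-dimensional its identity channel is not a sum of maps $\Ad_L$ of finite rank, since every Kraus operator for it is a multiple of the identity. The way past this is to use a flag that is not classical.

\begin{lemma}\label{lem:continuity}
Let $L : X \otimes A \to X' \otimes A'$ be bounded, and let $P_m$ project onto the first $m$ vectors of an orthonormal basis $(h_j)$ of $X \otimes A$. For every state $\rho$ on $X \otimes B$,
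\[
S(\Ad_{LP_m})(\rho) \to S(\Ad_L)(\rho) \quad \text{in trace norm.}
\]
\end{lemma}
\begin{proof}
We may assume $\|L\| \le 1$. Consider the contraction
\[
\tilde L = \ket{0} \otimes LP_m + \ket{1} \otimes L(1-P_m) : X \otimes A \to (\bC^2 \otimes X') \otimes A'.
\]
The operator $\sigma = S(\Ad_{\tilde L})(\rho)$ is positive with trace at most $1$. Write $\sigma_{ab}$ for its blocks with respect to $\bC^2$. Applying $\bra{0}$, $\bra{1}$ and $\bra{0}+\bra{1}$ to the side output, Proposition~\ref{prop:linear}(2) gives
\[
\sigma_{00} = S(\Ad_{LP_m})(\rho), \qquad \sigma_{11} = S(\Ad_{L(1-P_m)})(\rho), \qquad \sum_{a,b}\sigma_{ab} = S(\Ad_L)(\rho).
\]
Positivity gives $\|\sigma_{01}\|_1^2 \le \Tr\sigma_{00} \Tr\sigma_{11}$, so
\[
\|S(\Ad_L)(\rho) - S(\Ad_{LP_m})(\rho)\|_1 \le 2\sqrt{\Tr\sigma_{11}} + \Tr\sigma_{11}.
\]

It remains to bound $\Tr\sigma_{11}$. Fix a state $\omega$ on $X' \otimes A'$, and let $\varepsilon_j(\tau) = \bra{h_j}\tau\ket{h_j}\,\omega$. These maps form an instrument that does not depend on $m$, so $\sum_j \Tr S(\varepsilon_j)(\rho) = 1$. The effect of $\Ad_{L(1-P_m)}$ is at most $1 - P_m$, which is the effect of $\sum_{j>m}\varepsilon_j$. By parts (3) and (1) of Proposition~\ref{prop:linear},
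\[
\Tr\sigma_{11} \le \sum_{j>m} \Tr S(\varepsilon_j)(\rho) \to 0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:injective}
A supermap with any number of slots is determined by its value on swaps.
\end{proposition}
\begin{proof}
Suppose there is one slot. By Lemma~\ref{lem:finite-rank} and Proposition~\ref{prop:linear}(2), $S(s)$ determines $S(\Ad_L)$ for $L$ of finite rank. By Lemma~\ref{lem:continuity} it determines $S(\Ad_L)$ for all bounded $L$. Every channel is a countable sum of such maps, so Proposition~\ref{prop:linear}(1) finishes this case.

Now let $S$ and $S'$ have $n$ slots and agree on swaps. Suppose they agree whenever the first $k-1$ slots hold arbitrary channels and the rest hold swaps. Fixing all slots but the $k$th gives two one-slot supermaps that agree on $s_k$, and therefore everywhere. The claim follows by induction on $k$.
\end{proof}

\subsection{The Value on Swaps}

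\begin{proposition}\label{prop:necessary}
For every supermap $S$, the channel $W = S(s_1,\dots,s_n)$ is a process.
\end{proposition}
\begin{proof}
Fix a nonempty $K$ and a state $\beta$ on $B$. For each $k \in K$ choose a state $\rho_k$ on $A_k'$ and an operator $0 \le e_k \le 1$ on $A_k$. Put $\omega_k = \ket{0}\bra{0}$, and define channels without side wires by
\[
\varphi_k^1(\tau) = \Tr(e_k\tau)\rho_k + \Tr((1-e_k)\tau)\omega_k, \qquad
\varphi_k^0(\tau) = \Tr(e_k\tau)\omega_k + \Tr((1-e_k)\tau)\omega_k.
\]
For $j \notin K$ let $\varphi_j^0(\tau) = \Tr(\tau)\omega_j$. Since $S$ returns channels,
\[
\sum_{b \in \{0,1\}^K} (-1)^{|K|-|b|}\, \Tr S(\varphi_1^{b_1},\dots,\varphi_n^{b_n})(\beta) = (1-1)^{|K|} = 0,
\]
where $b_j = 0$ for $j \notin K$.

A map $\tau \mapsto \Tr(e\tau)\rho$ is $\rep{\rho}{e} \cdot s$, for the optic in $\CP$ that prepares $\rho$ and tests $e$. Using Proposition~\ref{prop:linear} in one slot at a time, with channels in all the others, we can therefore express each summand in terms of $W$. The terms involving some $1-e_k$ cancel, leaving
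\[
\Tr\Big[\Big(\bigotimes_{k \in K} e_k\Big)\, W_K\Big(\bigotimes_{k \in K}(\rho_k - \omega_k) \otimes \beta\Big)\Big] = 0.
\]
Products of effects separate trace-class operators, and products of states span a dense subspace of the trace class. As $\rho_k - \omega_k = (\id - R_k)\rho_k$, this proves~\eqref{eq:process}.
\end{proof}

\section{Closing the Loop}\label{sec:loop}

We now start with a process $W$ and construct a supermap. Choose a dilation
\[
U : A' \otimes B \to A \otimes F, \qquad F = B' \otimes E.
\]
Then $\Ad_U$ is a process with future $F$, because~\eqref{eq:process} discards the future. Call an isometry with this property a \emph{pure process}. For $K \subseteq [n]$, feeding $\ket{0}$ into the inputs outside $K$ gives an isometry
\[
U_K : A_K' \otimes B \to A_K \otimes (A_{K^c} \otimes F).
\]
It is a pure process on the slots in $K$, with future $A_{K^c} \otimes F$, since its marginals are the $W_J$ for $J \subseteq K$.

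\subsection{Sums of Optics}

An optic with $n$ holes in $\Hilb$, visiting the slots in the order $1,\dots,n$, is represented by a tuple $\langle c_0 \mid \dots \mid c_n \rangle$ of bounded operators
\[
c_0 : B \to M_1 \otimes A_1, \qquad c_k : M_k \otimes A_k' \to M_{k+1} \otimes A_{k+1}, \qquad c_n : M_n \otimes A_n' \to F.
\]
Other orders are defined in the same way. Filling the holes with swaps gives an operator $c_n \cdots c_0 : A' \otimes B \to A \otimes F$. We call an operator presented in this way a \emph{comb}, and $\prod_k \|c_k\|$ its \emph{weight}.

\begin{theorem}\label{thm:sum}
A pure process with $n$ slots is a finite sum of combs, in various orders, of total weight at most $2^n n!$.
\end{theorem}
\begin{proof}
We use induction on $n$, for all futures at once. When $n = 0$ the isometry $U$ is itself a comb of weight $1$.

For $n \ge 1$, expand~\eqref{eq:process} with $K = [n]$ and drop the negative terms:
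\[
W_{[n]} = \sum_{\emptyset \ne J \subseteq [n]} (-1)^{|J|+1}\, W_{[n]}R_J \;\le\; \sum_{|J| \text{ odd}} W_{[n]}R_J.
\]
The channel $W_{[n]}$ is dilated by $U$. The channel $W_{[n]}R_J$ is dilated by $U_{J^c} \otimes A_J'$, with environment $F \otimes A_J'$. By Lemma~\ref{lem:rn} there are contractions $c_J : F \otimes A_J' \to F$ with
\[
U = \sum_{|J| \text{ odd}} (A \otimes c_J)(U_{J^c} \otimes A_J').
\]
By induction, $U_{J^c}$ is a sum of combs on the slots outside $J$, with future $A_J \otimes F$. Extend each of them by visiting the slots of $J$ in any order, handing out the factors of $A_J$ and storing the factors of $A_J'$ in the residual, and then applying $c_J$. This does not increase the weight. The total weight is therefore at most
\[
\sum_{j \text{ odd}} \binom{n}{j} 2^{n-j}(n-j)! \le 2^n n! \sum_{j \ge 1} \frac{2^{-j}}{j!} < 2^n n!. \qedhere
\]
\end{proof}

\subsection{The Link Product}

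It costs no more to treat joint channels than tuples of channels, so we do this.

\begin{definition}
A channel $\Phi : X \otimes A \to X' \otimes A'$ is \emph{no-signalling} if, for each $K \subseteq [n]$, its marginal on $A_K'$ is $\Lambda_K \circ \Tr_{A_{K^c}}$ for some channel $\Lambda_K : X \otimes A_K \to A_K'$. An isometry $V$ is no-signalling if $\Ad_V$ is.
\end{definition}

A product $\varphi_1 \otimes \dots \otimes \varphi_n$ is no-signalling, with $X = \bigotimes_k X_k$ and $X' = \bigotimes_k X_k'$. So is any dilation of a no-signalling channel, when we count the environment as part of the side output.

The following argument is due to~\cite{ESW02}; see also~\cite{KW05}. Let $V$ be a no-signalling isometry, and let $V_K : X \otimes A_K \to N \otimes A_K'$ be a minimal dilation of $\Lambda_K$. Then $V_K \otimes A_{K^c}$ is a minimal dilation of $\Lambda_K \circ \Tr_{A_{K^c}}$, so Lemma~\ref{lem:dilation} gives
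\begin{equation}\label{eq:peel}
V = (v \otimes A_K')(V_K \otimes A_{K^c}) \quad \text{for an isometry } v : N \otimes A_{K^c} \to X' \otimes A_{K^c}'.
\end{equation}
The isometry $V_K$ is again no-signalling. Peeling off one slot at a time, we get a factorisation
\begin{equation}\label{eq:ordered}
V = v_n \cdots v_1, \qquad v_k : N_{k-1} \otimes A_k \to N_k \otimes A_k', \qquad N_0 = X, \quad N_n = X',
\end{equation}
into isometries, and likewise for every other order of the slots.

Now choose an orthonormal basis of each $A_k$. For a product basis vector $\ket{i}$ of $A$, put
\[
U[i] = (\bra{i} \otimes F)U : A' \otimes B \to F, \qquad V[i] = V(X \otimes \ket{i}) : X \to X' \otimes A'.
\]
For a box $I = I_1 \times \dots \times I_n$ of finite sets of basis vectors, the truncated link product is
\[
U \star_I V = \sum_{i \in I} (X' \otimes U[i])(V[i] \otimes B) : X \otimes B \to X' \otimes F.
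\]

\begin{lemma}\label{lem:converge}
Let $U$ be a pure process and $V$ a no-signalling isometry. As the sets $I_k$ increase to the full bases, either together or in successive groups, $U \star_I V$ converges strongly to one and the same bounded operator $U \star V$.
\end{lemma}
\begin{proof}
The expression $U \star_I V$ is linear in $U$, so by Theorem~\ref{thm:sum} it suffices to treat a single comb $c_n \cdots c_0$. Relabel so that its order is $1,\dots,n$, and factor $V$ in the same order using~\eqref{eq:ordered}. Let $P_k$ project onto the span of $I_k$. We claim that
\begin{equation}\label{eq:interleave}
(c_n \cdots c_0) \star_I V = c_n v_n P_n\, c_{n-1} v_{n-1} P_{n-1} \cdots c_1 v_1 P_1\, c_0.
\end{equation}
Indeed, expand each $P_k$ as $\sum \ket{i_k}\bra{i_k}$. The operator $v_k\ket{i_k} : N_{k-1} \to N_k \otimes A_k'$ shares no wire with the operators $\bra{i_{j+1}}c_j$ for $j < k$, so it can be moved before them. This turns the term indexed by $i$ into the corresponding term of the link product.

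Each $P_k$ tends strongly to the identity, and multiplication is strongly continuous on bounded sets. So all the stated limits exist and equal $c_n v_n \cdots c_1 v_1 c_0$.
\end{proof}

The individual combs in Theorem~\ref{thm:sum} are far from normalised. We return to~\eqref{eq:process} to see that their sum is.

\begin{proposition}\label{prop:isometry}
$U \star V$ is an isometry.
\end{proposition}
\begin{proof}
For $J \subseteq [n]$, let $V^J$ be obtained from $V$ by diverting the outputs $A_j'$ with $j \notin J$ to the side output, and emitting $\ket{0}$ in their place. This is a no-signalling isometry, and $V^{[n]} = V$. Fix $\psi \in X \otimes B$ and put
\[
g(J) = \|(U \star V^J)\psi\|^2, \qquad \Delta_K = \sum_{J \subseteq K} (-1)^{|K \setminus J|} g(J).
\]
M\"obius inversion gives $g([n]) = \sum_K \Delta_K$. We show that $\Delta_\emptyset = \|\psi\|^2$ and that the other $\Delta_K$ vanish.

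Fix $K$, factor $V$ as in~\eqref{eq:peel}, and let $J \subseteq K$. In $V^J$ the whole output of $v$ goes to the side wire, and the slots outside $K$ emit $\ket{0}$. Hence
\[
U \star_I V^J = v\, P_{K^c}\, (U_K \star_{I_K} V_K^J),
\]
where $I_K = \prod_{k \in K} I_k$ and $P_{K^c} = \bigotimes_{j \notin K} P_j$. Here $P_{K^c}$ acts on the factor $A_{K^c}$ of the future of $U_K$, and $v$ acts on this factor together with $N$. Take the limit in the slots outside $K$ first. Since $v$ is an isometry, Lemma~\ref{lem:converge} gives
\[
g(J) = \lim_{I_K} \|(U_K \star_{I_K} V_K^J)\psi\|^2.
\]
When $K$ is empty the operator on the right is the isometry $V_\emptyset \otimes U_\emptyset$, so $\Delta_\emptyset = \|\psi\|^2$.

Otherwise, for $i,i' \in I_K$ define trace-class operators on $A_K' \otimes B$ by
\[
\tau_{ii'} = \Tr_N\big( (V_K[i] \otimes B)\, \ket{\psi}\bra{\psi}\, (V_K[i'] \otimes B)^* \big).
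\]
Replacing $V_K$ by $V_K^J$, and tracing out its larger side output, replaces $\tau_{ii'}$ by $R_{K \setminus J}(\tau_{ii'})$. As $U_K$ dilates $W_K$, expanding the norm gives
\[
\|(U_K \star_{I_K} V_K^J)\psi\|^2 = \sum_{i,i' \in I_K} \bra{i}\, W_K R_{K \setminus J}(\tau_{ii'})\, \ket{i'}.
\]
The alternating sum of $W_K R_{K \setminus J}$ over $J \subseteq K$ is $W_K \prod_{k \in K}(\id - R_k) = 0$. So the alternating sum of these norms vanishes for every $I_K$, and $\Delta_K = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:necessary} and~\ref{prop:injective}, evaluation at swaps is an injection from supermaps to processes. For surjectivity, let $W$ be a process with dilation $U$. Given a no-signalling channel $\Phi$, choose a dilation $V$ with environment $E'$ and set
\begin{equation}\label{eq:action}
S_W(\Phi) = \Tr_{E \otimes E'} \Ad_{U \star V}.
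\end{equation}
This is a channel $X \otimes B \to X' \otimes B'$ by Proposition~\ref{prop:isometry}.

Each $U \star_I V$ commutes with operators applied to the side wires of $V$, and with tensoring those wires by an identity. The same is then true of $U \star V$. By Lemma~\ref{lem:dilation}, it follows that $S_W(\Phi)$ does not depend on the choice of $V$. If $\hat l$ and $\hat r$ dilate the components of an optic $p$, then $\hat r V \hat l$ dilates $p \cdot \Phi$ and
\[
U \star (\hat r V \hat l) = \hat r\,(U \star V)\,\hat l.
\]
Thus $S_W(p \cdot \Phi) = p \cdot S_W(\Phi)$, and $(\varphi_1,\dots,\varphi_n) \mapsto S_W(\varphi_1 \otimes \dots \otimes \varphi_n)$ is a supermap.

Finally, for $V = s_1 \otimes \dots \otimes s_n$ we have $V[i] = \ket{i} \otimes A'$, so $U \star V = \sum_i \ket{i} \otimes U[i] = U$. The value of our supermap on swaps is $W$.
\end{proof}

The proof gives more than the bijection.

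\begin{corollary}\label{cor:form}
Every supermap is given by~\eqref{eq:action}. Its dilation is therefore a finite sum of causally ordered circuits applied to dilations of its inputs, of total weight at most $2^n n!$. The same formula extends it to all no-signalling channels, compatibly with optics on the joint side wires. \qed
\end{corollary}

In finite dimensions the extension is a matter of linear algebra, since no-signalling channels are finite affine combinations of product channels~\cite{CDPV13}. The argument above needs no such expansion.

\section{Consequences and Counterexamples}

\subsection{One Slot}\label{sec:one}

With a single slot we recover the statement that profunctor optics are optics, now for Tambara modules that are not the free ones of~\cite{Ril18}.

\begin{theorem}\label{thm:one}
For separable Hilbert spaces, the canonical map
\[
\Optic_\Chan((B,B'),(A,A')) \to \Tamb(\hole{A}{A'},\hole{B}{B'})
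\]
is a bijection.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that each one-slot process $W$ is the value on the swap of exactly one optic. Equation~\eqref{eq:process} says that $\Tr_{B'} W = \lambda \circ \Tr_{A'}$ for a channel $\lambda : B \to A$. Let $U_0 : B \to M_0 \otimes A$ be a minimal dilation of $\lambda$. As in~\eqref{eq:peel}, a dilation of $W$ factors as $(c \otimes A)(U_0 \otimes A')$ for an isometry $c : M_0 \otimes A' \to B' \otimes E$. So $W$ is the value of $\rep{\Ad_{U_0}}{\Tr_E \Ad_c}$.

Suppose $\rep{l}{r}$ also has value $W$. Then $\Tr_M l = \lambda$, so a dilation of $l$ is a dilation of $\lambda$. Lemma~\ref{lem:dilation} gives $l = (g \otimes A)\Ad_{U_0}$ for a channel $g : M_0 \to M$. Sliding $g$ along the residual, we get $\rep{l}{r} = \rep{\Ad_{U_0}}{r'}$ with $r' = r(g \otimes A')$. Now $W$ determines $r'(\ket{m}\bra{m'} \otimes \tau)$ whenever $m$ and $m'$ have the form $(M_0 \otimes \bra{a})U_0 b$. These vectors span a dense subspace of $M_0$, so $W$ determines $r'$.
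\end{proof}

The comparison of optics with their values on the swap was begun in~\cite{HC23}, and the dilation argument in the last paragraph is that of~\cite{HW24}. The new ingredient is Proposition~\ref{prop:injective}. Since the deterministic supermaps of~\cite{CTU13} are also realised by circuits, the theorem shows that the linearity, complete positivity and normality assumed there all follow from locality.

\subsection{Finite-Dimensional Approximation}\label{sec:approx}

For a Hilbert space $H$ with basis $(h_j)$, let $P_m$ project onto the first $m$ basis vectors, and define
\[
T_m(\rho) = P_m \rho P_m + \Tr((1-P_m)\rho)\ket{h_1}\bra{h_1}.
\]
This channel factors through a space of dimension at most $m$.

\begin{proposition}
For every supermap $S$ and all channels $\varphi_k$,
\[
S(T_m\varphi_1T_m,\dots,T_m\varphi_nT_m) \to S(\varphi_1,\dots,\varphi_n)
\]
pointwise in trace norm, where $T_m$ acts on the slot wires.
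\end{proposition}
\begin{proof}
The channel $T_m$ is dilated by the isometry $H \to (\bC \oplus H) \otimes H$ given by
\[
h \mapsto \ket{*} \otimes P_m h + (1-P_m)h \otimes h_1,
\]
where $\ket{*}$ spans $\bC$. These isometries converge strongly to $h \mapsto \ket{*} \otimes h$. So $T_m\varphi_kT_m$ has dilations that converge strongly to a dilation of $\varphi_k$. By Corollary~\ref{cor:form}, the output is dilated by a fixed finite sum of products of these with bounded operators. Such a sum converges strongly, and strong convergence of isometries gives the claim.
\end{proof}

The left-hand side is the value of a supermap with finite-dimensional slots. Taking the past and future to be trivial and the $\varphi_k$ to be instruments, we obtain the following.

\begin{corollary}
Every correlation with finitely many settings and outcomes that arises from a supermap on separable Hilbert spaces is a limit of correlations arising from finite-dimensional process matrices. In particular, the supremal violation of a causal inequality is the same in both settings. \qed
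\end{corollary}

\subsection{Channel--State Duality}\label{sec:duality}

One might hope to reuse finite-dimensional methods, such as those of~\cite{KU19}, by embedding $\CP$ in a compact closed category. An Eilenberg swindle rules this out. The observation may well be folklore.

\begin{proposition}
A strong symmetric monoidal functor $G$ from $\Hilb$ or $\CP$ to a compact closed category identifies any two parallel morphisms.
\end{proposition}
\begin{proof}
It suffices to show that $G$ identifies the scalars $0$ and $1$, for then $G(f) = G(1 \otimes f) = G(0 \otimes f) = G(0)$. Precomposing with $\Ad$ if necessary, we may assume the domain is $\Hilb$.

Write $t(f)$ for the categorical trace of $G(f)$. It is cyclic. Since $\bC^2$ has a dual in $\Hilb$ and $G$ preserves duals, we have $t(f) = t(\Tr_{\bC^2} f)$ for every operator $f$ on $\ell^2 \otimes \bC^2$. With $Z = \mathrm{diag}(1,-1)$ and $P$ a projection of rank one on $\ell^2$, put
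\[
D = 1 \otimes Z, \qquad D' = P \otimes \mathrm{diag}(1,0) + (1-P) \otimes Z.
\]
Their partial traces are $0$ and $P$. Factoring these through $\bC$ gives $t(D) = G(0)$ and $t(D') = G(1)$. But both operators have eigenvalues $\pm 1$ with infinite multiplicity and no other nonzero spectrum, so $D' = uDu^*$ for an isometry $u$. Hence $t(D') = t(Du^*u) = t(D)$.
\end{proof}

\subsection{Von Neumann Algebras}\label{sec:vn}

Definition~\ref{def:supermap} also makes sense in the category whose objects are von Neumann algebras, with the spatial tensor product $\vtimes$, and in which a morphism $\varphi : A \to B$ is a normal unital completely positive map $\varphi^\dagger : B \to A$. Here the continuity of Section~\ref{sec:swap} is lost.

\begin{proposition}
In this category there is a one-slot supermap, with $A = A' = L^\infty(\mathbb{R}/\mathbb{Z})$, past $\bC$ and future $\bC \oplus \bC$, that is not induced by an optic.
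\end{proposition}
\begin{proof}
The supermap feeds in a uniformly random point, and reports whether the same point comes out. For $\varphi^\dagger : X' \vtimes A \to X \vtimes A$ and $x \in X'$, define
\[
Y_m^\varphi(x) = \Big(X \otimes \textstyle\int\Big) \displaystyle\sum_{J} (1 \otimes 1_J)\, \varphi^\dagger(x \otimes 1_J),
\]
where $J$ runs over the dyadic intervals of length $2^{-m}$. The projections $1 \otimes 1_J$ are central, so $Y_m^\varphi$ and $Y_m^\varphi - Y_{m+1}^\varphi$ are normal and completely positive. The sequence therefore decreases to a completely positive map $Y^\varphi$. This is normal, because it is dominated by the normal unital map $Y_0^\varphi$. Let $S(\varphi)$ be the instrument with branches $Y^\varphi$ and $Y_0^\varphi - Y^\varphi$.

Each $Y_m$ commutes with optics on the side wires. The limit commutes with composition by normal maps. It also commutes with tensoring by a residual $M$, since the limit of $M \otimes Y_m^\varphi$ is normal and agrees with $M \otimes Y^\varphi$ on elementary tensors. So $S$ is a supermap.

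Let $\varphi_\theta$ be rotation by $\theta$. Then $Y^{\varphi_\theta}(1)$ is $1$ for $\theta = 0$ and $0$ otherwise. An optic would instead give $\omega((M \otimes \varphi_\theta^\dagger)(e))$, for a normal state $\omega$ and an element $e$ of $M \vtimes A$. This is continuous in $\theta$, because rotations are implemented by a strongly continuous unitary group.
\end{proof}

\section{Future Work}

\subsection{Commuting Residuals}
The supermap of Section~\ref{sec:vn} keeps a perfect copy of a continuous variable, which no normal state on a spatial tensor product can do. This suggests enlarging the class of optics, so that the residual is an algebra commuting with $A$ and not necessarily a tensor factor. We do not know whether such optics account for all one-slot supermaps on von Neumann algebras. The case of type~III factors is the one needed for quantum field theory.

\subsection{Higher Types}
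We have shown that a supermap extends to no-signalling channels. We have not classified the Tambara morphisms out of the module of no-signalling channels itself, or out of modules of supermaps. Lemma~\ref{lem:continuity} truncates a channel in a way that does not respect signalling constraints, so these cases need a further idea.

\subsection{Weights}
The bound $2^n n!$ in Theorem~\ref{thm:sum} was chosen for convenience. The least total weight of a decomposition into combs is a measure of how far a process is from having a causal order, and its largest value for $n$ slots remains to be found.

\end{document}
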